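\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\mim}{\operatorname{mim}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Graphs with tree layouts of bounded mim-width\\ are quasi-polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree layout of a graph is a rooted forest on its vertex set such that every edge of the graph joins a vertex to one of its ancestors. We prove that if the cuts defined by the subtrees contain no large induced matching, then the graph has chromatic number at most $\omega^{\Oh(\log\omega)}$, where $\omega$ is its clique number. We deduce that every $n$-vertex graph of bounded mim-width has chromatic number at most $2^{\Oh(\log^3\omega)}\cdot(\log n)^{\Oh(\log\omega)}$.
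\end{abstract}

\section{Introduction}

\paragraph{$\chi$-boundedness.}
Following Gy\'arf\'as~\cite{Gyarfas}, we call a class of graphs \emph{$\chi$-bounded} if the chromatic number $\chi(G)$ of its members is bounded by a function of the clique number $\omega(G)$. The class is \emph{polynomially} $\chi$-bounded if this function can be taken to be $\omega^{\Oh(1)}$, and \emph{quasi-polynomially} $\chi$-bounded if it can be taken to be $2^{(\log\omega)^{\Oh(1)}}$. Bria\'nski, Davies, and Walczak~\cite{BDW} showed that the optimal function of a hereditary $\chi$-bounded class can grow arbitrarily fast, so good bounds have to be established class by class.

This has been done for several width parameters. Classes of bounded cliquewidth were shown to be $\chi$-bounded by Dvo\v{r}\'ak and Kr\'al'~\cite{DK}, and polynomially $\chi$-bounded by Bonamy and Pilipczuk~\cite{BP}. For twin-width, Pilipczuk and Soko\l{}owski~\cite{PS} gave a quasi-polynomial bound, which Bourneuf and Thomass\'e~\cite{BT} improved to a polynomial.

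\paragraph{Mim-width.}
Much less is known about \emph{mim-width}, introduced by Vatshelle~\cite{Vatshelle}. A graph has mim-width at most $w$ if its vertex set can be split recursively, down to single vertices, so that for each set that arises, the bipartite graph between the set and its complement has no induced matching with more than $w$ edges. Mim-width is bounded on classes of bounded cliquewidth, and also on interval graphs, permutation graphs, and many other classes~\cite{BV}.

Even the $\chi$-boundedness of graphs of bounded mim-width is recent. The question was posed in~\cite[Problem~5.5]{Abrishami} for the more general graphs of bounded sim-width~\cite{KKST}. It was answered by Nikabadi and Rz\k{a}\.zewski~\cite{NR}, who also report an independent solution by Bria\'nski, Giocanti, Legrand-Duchesne, Micek, Oum, and Walczak. The proof in~\cite{NR} passes through the theory of Burling graphs and applies Ramsey's theorem repeatedly, so the resulting function is very large. A polynomial bound is obtained in~\cite{NR} when a fixed biclique is additionally excluded as an induced subgraph.

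\paragraph{Our results.}
A \emph{tree layout} of a graph $G$ is a rooted forest on $V(G)$ such that every edge of $G$ joins a vertex to one of its ancestors. Its \emph{width} is the largest size of an induced matching in the bipartite graph between a subtree and the rest of $G$. Graphs of bounded linear mim-width and graphs of bounded treewidth have tree layouts of bounded width. In general, a graph with a tree layout can be viewed as a strategy for presenting a graph to an on-line coloring algorithm, and Burling graphs arise in this way~\cite{KW}. Our main result is the following.

\begin{theorem}\label{thm:layout}
For every $w$ there is $C$ such that every graph $G$ with a tree layout of width at most $w$ and with clique number $\omega\geq 2$ satisfies $\chi(G)\leq\omega^{C\log\omega}$.
\end{theorem}

From this we derive a bound for all graphs of bounded mim-width.

\begin{theorem}\label{thm:general}
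For every $w$ there is $C$ such that every $n$-vertex graph $G$ with mim-width at most $w$ and clique number $\omega\geq 2$ satisfies
\[
\chi(G)\leq 2^{C\log^3\omega}\cdot(1+\log n)^{C\log\omega}.
\]
\end{theorem}

In particular, $\chi(G)\leq 2^{\Oh(\log^3\omega)}$ as long as $\log n\leq\omega^{\Oh(\log\omega)}$. Theorem~\ref{thm:strahler} below replaces $\log n$ by a measure of how much the decomposition branches. We have not been able to remove this factor. Thus we do not prove that every class of bounded mim-width is quasi-polynomially $\chi$-bounded, and we do not obtain a polynomial bound in Theorem~\ref{thm:layout}.

\paragraph{Our techniques.}
Theorem~\ref{thm:layout} is proved by induction on the width $w$. An induced matching with $w$ edges across a cut cannot be extended, so it forces adjacencies with every other edge across that cut. We call such a matching a \emph{blocker}. Sets with no blocker are colored by induction.

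We first show that if, for every vertex, the neighbors among its descendants have chromatic number at most $\kappa$, then $\omega^{\Oh(1)}\kappa$ colors suffice, provided that $\kappa$ colors suffice for sets with no blocker. Otherwise we could build a long sequence of cliques whose adjacencies force a large induced matching. Next, an on-line partitioning procedure extends this to the case where every vertex is adjacent to almost all of the region in which its neighborhood still has large chromatic number. The procedure keeps cliques on a sequence of levels, somewhat like Felsner's on-line chain partitioning algorithm~\cite{Felsner}. In the remaining case we can double the length of a sequence of mutually adjacent blockers, losing a factor $\omega^{\Oh(1)}$ in the chromatic number. A theorem of Nguyen, Scott, and Seymour~\cite{NSS} limits the length of such a sequence to $\omega^{\Oh(1)}$, so there are only $\Oh(\log\omega)$ doublings.

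For Theorem~\ref{thm:general} we classify edges by the least common ancestor of their ends and take a product of colorings, as in~\cite{BP}. This lowers the clique number by a constant factor at a controlled cost. Recursions of this kind also underlie the quasi-polynomial bounds in~\cite{PS,SSS}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$. Constants hidden in the $\Oh(\cdot)$ notation depend only on $w$.

\paragraph{Graph terminology.}
Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$. For $X\subseteq V(G)$ we write $\chi(X)$ and $\omega(X)$ for $\chi(G[X])$ and $\omega(G[X])$. A vertex or a set is \emph{complete} to a set disjoint from it if all edges between them are present, and \emph{anticomplete} to it if none is.

A set $S$ is \emph{shattered} by a family of sets if every subset of $S$ is the intersection of $S$ with a member of the family. The \emph{VC-dimension} of the family is the largest size of a shattered set. The VC-dimension of a graph is that of its family of neighborhoods. We need the following two results.

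\begin{theorem}[Nguyen, Scott, and Seymour~\cite{NSS}]\label{thm:nss}
For every $d$ there is $\gamma\in(0,1]$ such that every $n$-vertex graph of VC-dimension at most $d$ has a clique or an independent set of size at least $n^\gamma$.
\end{theorem}

\begin{theorem}[Haussler and Welzl~\cite{HW}]\label{thm:net}
For every $\delta>0$ there is $c_\delta$ with the following property. Given a probability distribution on a finite set and a family of its subsets of VC-dimension at most $d$, where $d\geq1$, there is a set of at most $c_\delta d$ points that meets every member of probability at least $\delta$.
\end{theorem}

\paragraph{Cuts.}
Let $A\subseteq V(G)$. An \emph{induced matching across $A$} consists of vertices $a_1,\ldots,a_m\notin A$ and $b_1,\ldots,b_m\in A$ such that $a_i$ is adjacent to $b_j$ if and only if $i=j$. Edges within either side are irrelevant. We write $\mim(A)$ for the largest possible $m$. The next lemma is standard; see~\cite{BV}.

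\begin{lemma}\label{lem:cut}
Suppose that $\mim(A)\leq w$, and let $S\subseteq V(G)\setminus A$.
\begin{enumerate}
\item[(a)] Some $S'\subseteq S$ with $|S'|\leq w$ has the same neighbors in $A$ as $S$.
\item[(b)] There are at most $(|S|+1)^w$ distinct sets $N(v)\cap S$ with $v\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a minimal $S'\subseteq S$ with the same neighbors in $A$ as $S$. Every vertex of $S'$ has a neighbor in $A$ that is adjacent to no other vertex of $S'$. These edges form an induced matching across $A$, which proves (a). If $w+1$ vertices of $S$ were shattered by the sets $N(v)$ with $v\in A$, their singletons would give an induced matching with $w+1$ edges. So (b) follows from the Sauer--Shelah lemma.
\end{proof}

\paragraph{Decompositions.}
A \emph{decomposition} of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose internal nodes have two children each. For a node $x$, let $V_x$ be the set of leaves in its subtree. The \emph{width} of the decomposition is $\max_x\mim(V_x)$, and the \emph{mim-width} of $G$ is the least width of a decomposition of $G$.

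\begin{definition}
The \emph{rank} $h(x)$ of a node $x$ is $0$ if $x$ is a leaf. If $x$ has children $y$ and $z$, then
\[
h(x)=\begin{cases}
h(y)+1&\text{if $h(y)=h(z)$ and $G$ has an edge between $V_y$ and $V_z$,}\\
\max(h(y),h(z))&\text{otherwise.}
\end{cases}
\]
The \emph{Strahler number} of the decomposition is the rank of its root.
\end{definition}

A decomposition restricts to any nonempty induced subgraph by deleting leaves and suppressing their parents. This increases neither the width nor the Strahler number.

\paragraph{Tree layouts.}
We treat a tree layout as a partial order.

\begin{definition}
A \emph{tree layout} of $G$ is a partial order $\preceq$ on $V(G)$ such that $\{u\colon u\preceq v\}$ is a chain for every $v$, and the ends of every edge are comparable. We put $D(t)=\{v\colon t\preceq v\}$. The \emph{width} of the layout is $\max_t\mim(D(t))$.
\end{definition}

If $u\prec v$, we say that $u$ is \emph{above} $v$ and $v$ is \emph{below} $u$; both words are meant strictly. A layout restricts to every induced subgraph without increasing the width. If $t$ and $t'$ are incomparable, then $D(t)$ and $D(t')$ are anticomplete. Hence every nonempty set $X$ has a minimal element $t$ with $\chi(X\cap D(t))=\chi(X)$.

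\paragraph{Statement of the results.}
We can now state the precise form of our result on arbitrary decompositions.

\begin{theorem}\label{thm:strahler}
For every $w$ there is $C$ such that the following holds. If $G$ has clique number $\omega\geq2$ and a decomposition of width at most $w$ and Strahler number at most $\sigma$, then
\[
\chi(G)\leq 2^{C\log^3\omega}\cdot(1+\sigma)^{C\log\omega}.
\]
\end{theorem}

An immediate induction gives $|V_x|\geq 2^{h(x)}$. So the Strahler number is at most $\log n$, and Theorem~\ref{thm:general} follows from Theorem~\ref{thm:strahler}. The latter is derived from Theorem~\ref{thm:layout} in Section~\ref{sec:decomp}.

Graphs with a layout or a decomposition of width $0$ have no edges, so from now on $w\geq1$. Until the end of Section~\ref{sec:arbitrary}, we fix an integer $k\geq2$ and let $G$ be a graph with $\omega(G)\leq k$ and with a tree layout of width at most $w$.

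\begin{definition}
A \emph{blocker} in a set $X\subseteq V(G)$ is a pair $(A,t)$, where $t\in X$ and $A=\{a_1,\ldots,a_w\}\subseteq X$ consists of vertices above $t$, such that some $b_1,\ldots,b_w\in X\cap D(t)$ form with $a_1,\ldots,a_w$ an induced matching across $D(t)$.
\end{definition}

If there is no blocker in $X$, then the restriction of the layout to $G[X]$ has width at most $w-1$.

\begin{lemma}\label{lem:block}
Let $(A,t)$ be a blocker in $X$, and let $v\notin D(t)$ have no neighbor in $X$. Then every neighbor $z\in D(t)$ of $v$ has a neighbor in $A$.
\end{lemma}
\begin{proof}
Otherwise $a_1b_1,\ldots,a_wb_w,vz$ is an induced matching across $D(t)$ with $w+1$ edges.
\end{proof}

\section{Layouts with thin neighborhoods}\label{sec:thin}

This section is devoted to the following lemma. It is essential for later use that the bound is linear in $\kappa$.

\begin{lemma}\label{lem:thin}
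Let $\kappa\geq1$. Suppose that $\chi(N(v)\cap D(v))\leq\kappa$ for every vertex $v$, and that $\chi(X)\leq\kappa$ for every set $X$ with no blocker. Then $\chi(G)\leq k^{\Oh(1)}\kappa$.
\end{lemma}

We assume the hypotheses of Lemma~\ref{lem:thin} throughout the section, and put $\beta=w\kappa+1$. For a vertex $t$, let $\partial(t)$ consist of $t$ and all vertices of $D(t)$ that have a neighbor above $t$. By Lemma~\ref{lem:cut}(a), the set $\partial(t)\setminus\{t\}$ is covered by the neighborhoods of at most $w$ vertices above $t$. Therefore
\[
\chi(\partial(t))\leq\beta\qquad\text{for every vertex }t.
\]

\paragraph{Cutting at an additive cost.}
The first tool makes a monotone quantity constant.

\begin{lemma}\label{lem:monotone}
Let $Y$ be a nonempty set of vertices, and let $\varphi\colon Y\to\{0,\ldots,L\}$ satisfy $\varphi(y)\leq\varphi(y')$ whenever $y\preceq y'$. Then there is $t\in Y$ such that $Y'=\{y\in Y\cap D(t)\colon\varphi(y)=\varphi(t)\}$ satisfies $\chi(Y')\geq\chi(Y)-L\beta$.
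\end{lemma}
\begin{proof}
Partition $Y$ into the sets $\varphi^{-1}(i)\cap D(t)$, where $t$ is a minimal element of $\varphi^{-1}(i)$. From each part with $i\geq1$, delete its intersection with $\partial(t)$. Parts with the same $i$ are anticomplete, so all the deleted vertices together have chromatic number at most $L\beta$.

Consider an edge $uz$ between different parts, with $u\prec z$ and with $z$ in the part $\varphi^{-1}(i)\cap D(t)$. Then $\varphi(u)<i$, so $u\prec t$, and $z$ has been deleted. Thus the remainders of the parts are pairwise anticomplete, and one of them has chromatic number at least $\chi(Y)-L\beta$.
\end{proof}

The second tool is a version of the usual levelling argument. It finds a set such that an edge passes over each of its vertices.

\begin{lemma}\label{lem:layers}
For every nonempty set $Y$ there are $t\in Y$ and $Y'\subseteq(Y\cap D(t))\setminus\partial(t)$ such that $\chi(Y')\geq\chi(Y)-2\beta$ and every vertex of $Y'$ is above some vertex of $Y\cap\partial(t)$.
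\end{lemma}
\begin{proof}
We mark vertices of $Y$ recursively, starting with its minimal elements. For a marked vertex $t$, let
\[
R_t=\{y\in Y\cap D(t)\colon y\preceq z\text{ for some }z\in Y\cap\partial(t)\}.
\]
Mark the minimal elements of $(Y\cap D(t))\setminus R_t$, and call them the \emph{successors} of $t$. The sets $R_t$ partition $Y$, and $Y\cap\partial(t)\subseteq R_t$.

Let $uz$ be an edge of $G[Y]$ with $u\prec z$, $u\in R_t$, and $z\notin R_t$. Then $u\prec t'\preceq z$ for some successor $t'$ of $t$, so $z\in Y\cap\partial(t')$. It follows that the union of the sets $Y\cap\partial(t)$ over all marked $t$ has chromatic number at most $2\beta$, because we can alternate two palettes along the successor relation. It also follows that the sets $R_t\setminus\partial(t)$ are pairwise anticomplete. One of them is the required $Y'$.
\end{proof}

\paragraph{Ladders.}
The following configuration will measure our progress.

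\begin{definition}
Let $1\leq c\leq k$. A \emph{$c$-ladder} of length $m$ at a vertex $t$ is a sequence $(K_1,z_1),\ldots,(K_m,z_m)$ such that
\begin{itemize}
\item each $K_i$ is a clique of $c$ vertices above $t$, and $z_i\in D(t)$ is complete to $K_i$; and
\item for $i<j$, the vertex $z_j$ is anticomplete to $K_i$, and $z_i$ is not complete to $K_j$.
\end{itemize}
The ladder is \emph{based in} a set $Y$ if $t,z_1,\ldots,z_m\in Y$.
\end{definition}

Ladders are short, by a pigeonhole argument in the spirit of Wagon~\cite{Wagon}.

\begin{lemma}\label{lem:ladder}
Every $c$-ladder has length at most $k^w$.
\end{lemma}
\begin{proof}
Let $d_0=0$ and $d_j=kd_{j-1}+1$, so that $d_w\leq k^w$. We show by induction on $j$ that a ladder at $t$ of length $m>d_j$ yields an induced matching across $D(t)$ with $j+1$ edges, each of the form $az_i$ with $a\in K_i$. The case $j=w$ then proves the lemma.

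The case $j=0$ is clear. For $j\geq1$, each of $z_1,\ldots,z_{m-1}$ has a non-neighbor in $K_m$. As $m-1>kd_{j-1}$, more than $d_{j-1}$ of them have a common non-neighbor $a\in K_m$. Apply the induction hypothesis to the corresponding subsequence, and add the edge $az_m$.
\end{proof}

Let $\lambda_c(Y)$ be the largest length of a $c$-ladder based in $Y$, and let $\lambda(Y)=\sum_{c=1}^k\lambda_c(Y)$. These numbers do not increase when $Y$ shrinks, and $0\leq\lambda(Y)\leq k^{w+1}$. For $z\in D(y)$ we define
\[
r(z,y)=\omega(\{u\in N(z)\colon u\prec y\}).
\]
The next lemma provides a single clique that attains this maximum throughout a large set, unless $\lambda$ can be decreased.

\begin{lemma}\label{lem:clique}
If $\chi(Y)>5k^w\beta$, then there is $Y'\subseteq Y$ with $\chi(Y')\geq\chi(Y)-5k^w\beta$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda(Y')<\lambda(Y)$; or
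\item[(b)] there is a nonempty clique $K$, above every vertex of $Y'$ and anticomplete to $Y'$, such that for every $y\in Y'$ some $z\in Y\cap D(y)$ is complete to $K$ and satisfies $r(z,y)=|K|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We pass to a subset at most six times. The chromatic number drops by at most $(2+k+1+1+k^w+1)\beta\leq5k^w\beta$ in total, so all the sets below are nonempty.

Let $t_1$ and $Y_1$ be given by Lemma~\ref{lem:layers}, and put $P=Y\cap\partial(t_1)$. For $y\in Y_1$ let
\[
\varphi(y)=\min\{r(z,y)\colon z\in P\cap D(y)\}.
\]
The set $P\cap D(y)$ is nonempty, and its vertices have neighbors above $t_1$. So $1\leq\varphi(y)\leq k$. As $y$ moves down, this set shrinks and the values $r(z,y)$ do not decrease, so $\varphi$ is monotone. Lemma~\ref{lem:monotone} gives $Y_2\subseteq Y_1\cap D(t_2)$, with $t_2\in Y_2$, on which $\varphi$ has a constant value $c$. For each $y\in Y_2$ choose $z_y\in P\cap D(y)$ with $r(z_y,y)=c$. Since $\varphi(t_2)=c$, the vertex $z_y$ is complete to a clique $L_y$ of $c$ vertices above $t_2$.

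Put $Y_3=Y_2\setminus\partial(t_2)$ and $m=\lambda_c(Y)$. For $y\in Y_3$, let $\psi(y)=1$ if there is a $c$-ladder of length $m$, based in $Y_3$, at some vertex $t\preceq y$. Otherwise let $\psi(y)=0$. Lemma~\ref{lem:monotone} gives $Y_4\subseteq Y_3\cap D(t_4)$, with $t_4\in Y_4$, on which $\psi$ is constant. If its value is $0$, then $\lambda_c(Y_4)<m$, and (a) holds for $Y'=Y_4$.

We may therefore fix a $c$-ladder $(K_1,z_1),\ldots,(K_m,z_m)$, based in $Y_3$, at a vertex $t\preceq t_4$. Let $y\in Y_4$. The vertices $z_1,\ldots,z_m$ lie outside $\partial(t_2)$, so they are anticomplete to $L_y$. If $z_y$ were complete to none of $K_1,\ldots,K_m$, then placing $(L_y,z_y)$ in front would give a $c$-ladder of length $m+1$ at $t$, based in $Y$. This is impossible. Hence we may define $\theta(y)$ as the least $i$ such that some $z\in Y\cap D(y)$ with $r(z,y)=c$ is complete to $K_i$.

Suppose that $y\preceq y'$ in $Y_4$, and that $z$ witnesses the index $i$ for $y'$. Since $K_i$ is above $y$, we have $c\leq r(z,y)\leq r(z,y')=c$. So $z$ witnesses $i$ for $y$ as well, and $\theta$ is monotone. As $m\leq k^w$, Lemma~\ref{lem:monotone} gives $Y_5\subseteq Y_4$ on which $\theta$ has a constant value $i$, at a cost of at most $k^w\beta$. Now (b) holds for $K=K_i$ and $Y'=Y_5\setminus\partial(t)$.
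\end{proof}

We are ready to prove the main lemma of the section.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Put $\ell=(k^{w+2}+1)^w\kappa+5k^w\beta$. Suppose for a contradiction that $\chi(G)>(2k^{w+1}+1)\ell$. We maintain a nonempty set $Y$ and nonempty cliques $K_1,\ldots,K_m$, with union $W$, satisfying two conditions.
\begin{enumerate}
\item[(I1)] Every vertex of $W$ is above every vertex of $Y$, and $W$ is anticomplete to $Y$.
\item[(I2)] For every $y\in Y$ there are $z_1,\ldots,z_m\in D(y)$ such that each $z_i$ is complete to $K_i$ and satisfies $r(z_i,y)=|K_i|$. Moreover, for $i<j$ the vertex $z_j$ is anticomplete to $K_i$, and if $|K_i|=|K_j|$, then $z_i$ is not complete to $K_j$.
\end{enumerate}
Initially $Y=V(G)$ and $m=0$. By (I2), the cliques of any fixed size belong to a ladder. So Lemma~\ref{lem:ladder} gives $m\leq k^{w+1}$ and $|W|\leq k^{w+2}$. We describe a round that decreases $\chi(Y)$ by at most $\ell$ and increases $m-\lambda(Y)$. We can afford $2k^{w+1}+1$ rounds, while $|m-\lambda(Y)|\leq k^{w+1}$ at all times. This is the desired contradiction.

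Without changing $\chi(Y)$, we may assume that $Y\subseteq D(t_0)$ for some $t_0\in Y$. For $t\in D(t_0)$, a \emph{guard at $t$} is a vertex $z\in D(t)$ with
\[
r(z,t)=\omega(N(z)\cap W)\geq1.
\]
Its \emph{type} is $N(z)\cap W$. A guard at $t$ is also a guard at every $t'$ with $t_0\preceq t'\preceq t$. By Lemma~\ref{lem:cut}(b), there are at most $(k^{w+2}+1)^w$ types.

Say that $y\in Y$ \emph{touches} a type $\tau$ if $y$ is adjacent to a guard of type $\tau$ at some vertex below $y$. Let $F_\tau$ be the set of all $y\in Y$ such that there is a guard of type $\tau$ at $y$, but $y$ does not touch $\tau$.

\begin{claim}\label{cl:noblocker}
There is no blocker in $F_\tau$.
\end{claim}
\begin{proof}
Let $(A,t)$ be a blocker in $F_\tau$. As $t\in F_\tau$, there is a guard $z$ of type $\tau$ at $t$. It has a neighbor $v\in W$, and by (I1) this neighbor is above $t$ and anticomplete to $F_\tau$. By Lemma~\ref{lem:block}, $z$ is adjacent to some $a\in A$. Since $a\prec t$, the vertex $a$ touches $\tau$, a contradiction.
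\end{proof}

Let $Y^*$ be obtained from $Y$ by deleting all the sets $F_\tau$. By Claim~\ref{cl:noblocker}, $\chi(Y^*)\geq\chi(Y)-(k^{w+2}+1)^w\kappa$. Apply Lemma~\ref{lem:clique} to $Y^*$, obtaining $Y'$ with $\chi(Y')\geq\chi(Y)-\ell$. In case (a), replace $Y$ by $Y'$ and keep the cliques. In case (b), replace $Y$ by $Y'$ and add $K_{m+1}=K$. In both cases $m-\lambda(Y)$ increases and (I1) is preserved. In case (a) condition (I2) is inherited, so only the following remains.

\begin{claim}\label{cl:extend}
In case (b), condition (I2) holds for $Y'$ and $K_1,\ldots,K_{m+1}$.
\end{claim}
\begin{proof}
Guards and types still refer to $W=K_1\cup\dots\cup K_m$. Let $y\in Y'$. Choose $z\in Y^*\cap D(y)$ that is complete to $K$ and satisfies $r(z,y)=|K|$. Apply (I2) to $z\in Y$, obtaining $z_1,\ldots,z_m\in D(z)$. Since $K_i\subseteq W$, each $z_i$ is a guard at $z$, and its type $\tau_i$ satisfies $\omega(\tau_i)=|K_i|$.

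As $z\notin F_{\tau_i}$, the vertex $z$ touches $\tau_i$. Thus $z$ has a neighbor $z_i'$ that is a guard of type $\tau_i$ at some vertex $t_i$ below $z$. We check that $z_1',\ldots,z_m',z$ are as required for $y$. Each $z_i'$ is also a guard at $y$, so $r(z_i',y)=|K_i|$. It has the same neighbors in $K_1,\ldots,K_m$ as $z_i$. The vertex $z$ is anticomplete to these cliques by (I1). Finally, suppose that $|K_i|=|K|$. The clique $K\cup\{z\}$ lies above $t_i$ and has more than $r(z_i',t_i)=|K_i|$ vertices. Since $z_i'$ is adjacent to $z$, it cannot be complete to $K$.
\end{proof}

This completes the description of a round, and the proof.
\end{proof}

\section{Treating arbitrary layouts}\label{sec:arbitrary}

\subsection{Thinning the neighborhoods}

Fix $\kappa\geq1$. A vertex $v$ is \emph{live at} $x$ if $v\prec x$ and $\chi(N(v)\cap D(x))>\kappa$. In that case $v$ is also live at every $x'$ with $v\prec x'\preceq x$. Define
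\[
J_\kappa(v)=\{x\colon v\text{ is live at $x$ and is not adjacent to }x\}.
\]

\begin{lemma}\label{lem:thinning}
Suppose that $\chi(J_\kappa(v))\leq\kappa$ for every vertex $v$. Then $V(G)$ can be partitioned into at most $3k^2$ sets $X$ such that $\chi(N(v)\cap D(v)\cap X)\leq3wk^2\kappa$ for all $v\in X$.
\end{lemma}
\begin{proof}
We process the layout from the roots down and distribute the vertices into \emph{groups}. Every vertex receives a copy of the \emph{state} of its parent and modifies it; a root receives the empty state. A state is a list of \emph{levels} $1,\ldots,m$. Level $i$ holds one \emph{open} group $F_i$, which can still accept vertices, and a set $\Cc_i$ of \emph{closed} groups. Each closed group has at most $w$ \emph{representatives}, chosen among its members when it is closed. Different branches may add different vertices to the same open group, and may close it with different representatives. The \emph{index} of a group is the number of the level on which it was created.

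A vertex $x$ is processed in three steps. In each step, $m$ is the current number of levels.
\begin{enumerate}
\item Remove from the state every closed group that has no representative live at $x$.
\item If some $\Cc_i$ is empty, take the least such $i$ and do the following. Close $F_i,\ldots,F_m$. For each of them, use Lemma~\ref{lem:cut}(a) to choose, among its members above $x$, at most $w$ representatives that have the same neighbors in $D(x)$ as all these members together. Let $\Cc$ consist of those newly closed groups that have a representative live at $x$, together with all groups in $\Cc_{i+1},\ldots,\Cc_m$. Delete the levels $i,\ldots,m$. If $\Cc\neq\emptyset$, create a new level $i$ with $\Cc_i=\Cc$ and a new, empty open group.
\item If, for some $i$, a group in $\Cc_i$ has a representative that is live at $x$ and not adjacent to $x$, add $x$ to $F_i$ for the least such $i$. Otherwise create level $m+1$. On it, first create the closed group $\{x\}$ with representative $x$, and then an empty open group.
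\end{enumerate}
These rules preserve the following property: $F_i$ has index $i$, all groups in $\Cc_i$ have index at least $i$, and at most one group in $\Cc_i$ has index exactly $i$.

\begin{claim}\label{cl:adjacent}
Suppose that a closed group $g$ was on a level smaller than $i$ when a group $g'$ of index $i$ was created. Then every member $u$ of $g'$ is adjacent to every representative of $g$ that is live at $u$.
\end{claim}
\begin{proof}
The vertex $u$ enters $g'$ either at its creation or while $g'$ is open. In both cases, no level smaller than $i$ is deleted in between. If $g$ has a representative live at $u$, then $g$ has not been removed in Step~1 either. So $g$ is on a level smaller than $i$ during Step~3 at $u$, and the rule in that step gives the adjacency.
\end{proof}

\begin{claim}\label{cl:count}
There are never more than $k$ levels. After Step~2 there are at most $2k^2$ closed groups in the state.
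\end{claim}
\begin{proof}
Consider the state after Step~2 at $x$. Every $\Cc_i$ is nonempty, and we may select for every closed group a representative live at $x$.

Let $i<j$. All groups on level $j$ were created after the current level $i$ was, and $\Cc_i$ has only lost groups since then. By Claim~\ref{cl:adjacent}, selected representatives on different levels are adjacent. So there are at most $k$ levels. If Step~3 adds a level, then $x$ is adjacent to all selected representatives, and there are still at most $k$ levels afterwards. In particular, all indices are at most $k$.

Now consider two closed groups $g,g'$ of the same index $i$, with $g$ created first. Just after $g'$ was created, $g$ was a closed group on a level at most $i$. If this level was smaller than $i$, then the selected representatives of $g$ and $g'$ are adjacent by Claim~\ref{cl:adjacent}. Otherwise $g$ was the only group of index $i$ in $\Cc_i$ at that moment. Hence, among the selected representatives of groups of index $i$, each is non-adjacent to at most one that comes from an earlier group. Their non-edges form a forest, so they are covered by two cliques. Thus there are at most $2k$ closed groups of each index.
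\end{proof}

By Claim~\ref{cl:count}, a state contains at most $2k^2+k+1\leq3k^2$ groups. So we can give each group, when it is created, one of $3k^2$ colors that no other group in the current state has. Give every vertex the color of its group. We show that the color classes are as required.

A group created as open is contained in the union of the sets $J_\kappa(y)$, where $y$ ranges over the representatives on its level at the time of its creation. There are at most $2wk^2$ of these. All other groups are singletons. So every group has chromatic number at most $2wk^2\kappa$.

Let $v$ belong to a group $g$ and to a color class $X$, and let $u\in N(v)\cap D(v)\cap X$ with $u\notin g$. After $u$ is processed, the group of $u$ is in the state, so $g$ is not. Hence $g$ leaves the state at a vertex $x$ with $v\prec x\preceq u$. At that moment $g$ is closed, and none of its representatives is live at $x$. Their neighborhoods cover $N(v)\cap D(x)$, so $\chi(N(v)\cap D(x))\leq w\kappa$. The vertices $x$ at which $g$ leaves the state are pairwise incomparable, so the corresponding sets $D(x)$ are pairwise anticomplete. Consequently,
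\[
\chi(N(v)\cap D(v)\cap X)\leq\chi(g)+w\kappa\leq3wk^2\kappa.\qedhere
\]
\end{proof}

Applying Lemma~\ref{lem:thin} to each of the sets $X$, with $3wk^2\kappa$ in place of $\kappa$, we obtain the following.

\begin{corollary}\label{cor:step}
There is a positive integer $M=k^{\Oh(1)}$, depending only on $w$ and $k$, with the following property. If $\kappa\geq1$, every set with no blocker has chromatic number at most $\kappa$, and $\chi(G)>M\kappa$, then $\chi(J_\kappa(v))>\kappa$ for some vertex $v$.
\end{corollary}

\subsection{Sequences of blockers}

Corollary~\ref{cor:step} will produce the following structure.

\begin{definition}
A sequence of blockers $(A_1,t_1),\ldots,(A_p,t_p)$ is \emph{linked over} a set $Z$ if
\begin{itemize}
\item for every $j$, all vertices of $A_j$ have the same neighbors in $Z\cup A_1\cup\dots\cup A_{j-1}$; and
\item for $i<j$, every vertex of $A_j$ is below $t_i$ and has a neighbor in $A_i$.
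\end{itemize}
\end{definition}

\begin{lemma}\label{lem:linked}
There is a power of two $q=k^{\Oh(1)}$, depending only on $w$ and $k$, such that no sequence of $q$ blockers is linked over $\emptyset$.
\end{lemma}
\begin{proof}
We first show that a chain $P$ of the layout induces a graph of VC-dimension at most $2w+1$. Suppose that $2w+2$ of its vertices are shattered. Split them into the upper half $S_1$ and the lower half $S_2$, and let $t$ be the minimal vertex of $S_2$. Since $\mim(D(t))\leq w$, there is $s_1\in S_1$ such that no vertex of $D(t)$ has neighborhood $\{s_1\}$ in $S_1$. Likewise, there is $s_2\in S_2$ such that no vertex outside $D(t)$ has neighborhood $\{s_2\}$ in $S_2$. Then no vertex has neighborhood $\{s_1,s_2\}$ in $S_1\cup S_2$, a contradiction.

Take $\gamma$ from Theorem~\ref{thm:nss} for $d=2w+1$, and let $q$ be the least power of two with $q^{\gamma^w}>k$. Suppose that $(A_1,t_1),\ldots,(A_q,t_q)$ is linked over $\emptyset$, and write $A_j=\{a_j^1,\ldots,a_j^w\}$. The sets $A_j$ are disjoint and their union is a chain. Starting with $I_0=\{1,\ldots,q\}$, apply Theorem~\ref{thm:nss} to $\{a_j^s\colon j\in I_{s-1}\}$ for $s=1,\ldots,w$. This gives $I_s\subseteq I_{s-1}$ with $|I_s|\geq q^{\gamma^s}>k$ such that $\{a_j^s\colon j\in I_s\}$ is a clique or an independent set. It is too large to be a clique.

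Choose $i<j$ in $I_w$. Since the sequence is linked, some vertex $a_i^s$ is complete to $A_j$. In particular it is adjacent to $a_j^s$, contrary to the choice of $I_s$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
We prove by induction on $w$ that $\chi(G)\leq k^{\Oh(\log k)}$ whenever $\omega(G)\leq k$. Graphs with a layout of width $0$ have no edges. For $w\geq1$, the induction hypothesis gives a positive integer $Q=k^{\Oh(\log k)}$ that bounds the chromatic number of every set with no blocker. Take $M$ from Corollary~\ref{cor:step} and $q$ from Lemma~\ref{lem:linked}, and put
\[
\kappa_i=Q\,(wq+1)^w M^i.
\]

\begin{claim}\label{cl:double}
Let $2^i\leq q$ and $\chi(X)>\kappa_i$. Let $Z$ be a set of at most $w(q-2^i)$ vertices, each above every vertex of $X$. Then there is a sequence of $2^i$ blockers in $X$ that is linked over $Z$.
\end{claim}
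\begin{proof}
We use induction on $i$. For $i=0$, choose $t\in X$ with $\chi(X\cap D(t))=\chi(X)$. By Lemma~\ref{lem:cut}(b), the vertices of $X\cap D(t)$ have at most $(wq+1)^w$ distinct neighborhoods in $Z$. So those with some fixed neighborhood in $Z$ form a set of chromatic number greater than $Q$. This set contains a blocker, as required.

Suppose that the claim holds for $i$, and let $X$ and $Z$ satisfy its hypotheses for $i+1$. Put $p=2^i$. Corollary~\ref{cor:step}, applied to $G[X]$ with $\kappa=\kappa_i$, gives $v\in X$ and a set $J\subseteq X$ of non-neighbors of $v$ below $v$ such that
\[
\chi(J)>\kappa_i\qquad\text{and}\qquad\chi(N(v)\cap X\cap D(t))>\kappa_i\quad\text{for all }t\in J.
\]
By induction, there is a sequence $(A_1,t_1),\ldots,(A_p,t_p)$ of blockers in $J$ that is linked over $Z$. Let $U=N(v)\cap X\cap D(t_p)$. As $t_p\in J$, we have $\chi(U)>\kappa_i$ and $t_p\notin U$. So all vertices of $U$ are below $t_1,\ldots,t_p$. By Lemma~\ref{lem:block}, each of them has a neighbor in each of $A_1,\ldots,A_p$.

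The set $Z'=Z\cup A_1\cup\dots\cup A_p$ lies above every vertex of $U$, and $|Z'|\leq w(q-2p)+wp=w(q-p)$. By induction again, there is a sequence of $p$ blockers in $U$ that is linked over $Z'$. The concatenation of the two sequences is linked over $Z$.
\end{proof}

Apply Claim~\ref{cl:double} with $X=V(G)$, $Z=\emptyset$, and $i=\log q$. By Lemma~\ref{lem:linked}, we get
\[
\chi(G)\leq Q\,(wq+1)^wM^{\log q}=k^{\Oh(\log k)}.\qedhere
\]
\end{proof}

\section{From layouts to decompositions}\label{sec:decomp}

In this section we prove Theorem~\ref{thm:strahler}. Put $\delta=\frac{1}{w(w+1)}$. We begin with a single cut.

\begin{lemma}\label{lem:heavy}
Let $k\geq2$ and $1\leq s\leq k$. Suppose that $\omega(G)\leq k$ and $\mim(A)\leq w$. Let $H$ be the set of vertices of $A$ that are complete to a clique of size $s$ outside $A$. Then $H$ can be partitioned into $k^{\Oh(1)}$ sets of clique number at most $k-\delta s$.
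\end{lemma}
\begin{proof}
We may assume that $H\neq\emptyset$. For every $u\in H$ fix such a clique $K_u$. For $v\in H$ let
\[
S_v=\{u\in H\colon|N(v)\cap K_u|\geq\delta s\}.
\]
Note that $v\in S_v$. We claim that for any $v_1,\ldots,v_{w+1}\in H$ there are $i\neq j$ with $v_j\in S_{v_i}$. Otherwise, choose each $a_j\in K_{v_j}$ uniformly at random. For each of the $w(w+1)$ ordered pairs $i\neq j$, the vertex $v_i$ is adjacent to $a_j$ with probability less than $\delta$. So with positive probability the edges $a_iv_i$ form an induced matching across $A$ with $w+1$ edges, a contradiction.

Sampling $v_1,\ldots,v_{w+1}$ independently from any distribution on $H$, we see that two independent samples $u,v$ satisfy $u\in S_v$ with probability at least $\delta$. Hence, for every distribution of $v$, some fixed $u$ lies in $S_v$ with probability at least $\delta$. By the minimax theorem, there is a distribution on $H$ under which every $S_v$ has probability at least $\delta$.

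The intersection of $S_v$ with a set $U\subseteq H$ is determined by the neighbors of $v$ in $\bigcup_{u\in U}K_u$. If $U$ is shattered by the sets $S_v$, then Lemma~\ref{lem:cut}(b) gives $2^{|U|}\leq(k|U|+1)^w$, so $|U|=\Oh(\log k)$. By Theorem~\ref{thm:net}, some set $U$ of size $\Oh(\log k)$ meets every $S_v$.

Partition $H$ according to neighborhoods in $\bigcup_{u\in U}K_u$. By Lemma~\ref{lem:cut}(b), there are $k^{\Oh(1)}$ parts. Each part is complete to a clique with at least $\delta s$ vertices, so it has clique number at most $k-\delta s$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $k\geq2$. Suppose that $\omega(G)\leq k$ and that $G$ has a decomposition of width at most $w$ and Strahler number at most $\sigma$. Then $V(G)$ can be partitioned into $(1+\sigma)k^{\Oh(\log k)}$ sets of clique number at most $(1-\delta/4)k$.
\end{lemma}
\begin{proof}
A \emph{piece} is a maximal connected set of nodes of equal rank. For a piece $B$, let $V_B$ be the set of leaves in the subtree of its topmost node. Ranks do not increase from the root to the leaves, so distinct pieces of the same rank have disjoint sets $V_B$. If $B$ has rank $0$, then $V_B$ is independent.

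Let $B$ have positive rank. An \emph{exit} of $B$ is a node outside $B$ whose parent is in $B$. The sets $V_y$, for exits $y$, partition $V_B$. Let $G_B$ be the graph on $V_B$ formed by the edges of $G$ between different sets of this partition.

\begin{claim}\label{cl:piece}
The graph $G_B$ has a tree layout of width at most $3w$.
\end{claim}
\begin{proof}
For $x\in B$, let $L_x$ be the union of the sets $V_y$ over the exits $y$ that are children of $x$. Order each $L_x$ linearly in any way. Put all of $L_x$ above all of $L_{x'}$ whenever $x$ is a proper ancestor of $x'$.

Consider an edge of $G_B$. The least common ancestor $x$ of its ends belongs to $B$. By the definition of rank, the children of $x$ cannot both belong to $B$. So one end of the edge is in $L_x$ and the other is in $V_x$, and the two ends are comparable. Thus we have a tree layout.

Let $t\in L_x$, so that $D(t)\subseteq V_x$. Every vertex above $t$ lies outside $V_x$, or in $V_y$ for one of at most two exits $y$ that are children of $x$. Split an induced matching of $G_B$ across $D(t)$ into three parts according to the location of the upper ends. Each part is an induced matching of $G$ across $V_x$ or across the corresponding $V_y$, so it has at most $w$ edges.
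\end{proof}

Put $s=\lceil k/4\rceil$. A vertex $v\in V_x$ is \emph{heavy at} $x$ if it is complete to a clique of size $s$ outside $V_x$. No vertex is heavy at the root. Assign $v$ to the piece that contains the first node, on the path from the leaf $v$ to the root, at which $v$ is not heavy. If $v$ is assigned to $B$, then $v\in V_B$ and $v$ is not heavy at the topmost node of $B$. If moreover $B$ has positive rank, then $v$ is heavy at the exit $y$ of $B$ with $v\in V_y$.

Give one common color to all vertices assigned to pieces of rank $0$. Color a vertex $v$ assigned to a piece $B$ of positive rank by the triple consisting of
\begin{itemize}
\item the rank of $B$;
\item the color of $v$ in a proper coloring of $G_B$ with $k^{\Oh(\log k)}$ colors, which exists by Claim~\ref{cl:piece} and Theorem~\ref{thm:layout}; and
\item the number of the part containing $v$ in the partition given by Lemma~\ref{lem:heavy} for $A=V_y$, where $y$ is the exit of $B$ with $v\in V_y$.
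\end{itemize}
The same palettes serve for all pieces and exits, so we use $(1+\sigma)k^{\Oh(\log k)}$ colors.

Let $K$ be a monochromatic clique. Suppose first that it has vertices assigned to two different pieces $B$ and $B'$. These vertices are not heavy at the topmost nodes of their pieces, so $|K\setminus V_B|\leq s-1$ and $|K\setminus V_{B'}|\leq s-1$. The pieces have equal rank, so $V_B\cap V_{B'}=\emptyset$, and $|K|\leq2s-2\leq k/2$.

Suppose now that all of $K$ is assigned to one piece $B$. If $B$ has rank $0$, then $|K|\leq1\leq k/2$. Otherwise the second coordinate forces $K\subseteq V_y$ for a single exit $y$. The third coordinate then gives $|K|\leq k-\delta s\leq(1-\delta/4)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strahler}]
Apply Lemma~\ref{lem:reduce} to $G$, and then recursively to every part that is not independent, each time with $k$ equal to the clique number of the part. Each part inherits a decomposition of width at most $w$ and Strahler number at most $\sigma$. The recursion has depth $\Oh(\log\omega)$, so
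\[
\chi(G)\leq\left((1+\sigma)\,\omega^{\Oh(\log\omega)}\right)^{\Oh(\log\omega)}=2^{\Oh(\log^3\omega)}\cdot(1+\sigma)^{\Oh(\log\omega)}.\qedhere
\]
\end{proof}

\section{Conclusions}

\subsection{Discussion of the asymptotics}

Lemmas~\ref{lem:thin} and~\ref{lem:thinning} lose only polynomial factors, and tracing their proofs gives $M\leq k^{cw^2}$ for an absolute constant $c$. The logarithm in the exponent of Theorem~\ref{thm:layout} comes from paying $M$ once for every doubling in Claim~\ref{cl:double}.

If a polynomial bound holds, then its degree must grow at least linearly with $w$, by a standard random construction. Fix $s\geq4$, and let $H$ be a random graph on $n$ vertices with edge probability $n^{-3/s}$. By a first moment computation, with high probability $H$ has no subgraph $K_{s,s}$ and no independent set of size greater than $3n^{3/s}\ln n$. Let $G$ be the complement of $H$. An induced matching with $2s$ edges across a cut of $G$ would give a copy of $K_{s,s}$ in $H$. So every linear order of $V(G)$ is a tree layout of width less than $2s$. Also, $G$ has no independent set of size $2s$. Hence $\chi(G)\geq n/(2s)\geq\omega(G)^{s/3-o(1)}$.

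\subsection{Decompositions of large Strahler number}

The main question that we leave is whether the factor $(1+\sigma)^{C\log\omega}$ in Theorem~\ref{thm:strahler} can be dropped. It enters only through the first coordinate of the coloring in Lemma~\ref{lem:reduce}. The argument of Section~\ref{sec:thin} does not extend directly to arbitrary decompositions. Lemma~\ref{lem:monotone} colors the boundaries of many disjoint subtrees with one palette, which is possible because these subtrees are anticomplete. In a general decomposition there may be edges between them, and the Strahler number measures how deeply such edges are nested.

\end{document}
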